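\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,bm}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\LP}{LP}

\title[Thin Spectra from Repeated Words]
{Thin Spectra from Repeated Words: A Short Proof for Limit-Periodic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

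\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fillman, Gradner, and Hendricks that a
generic limit-periodic potential has Cantor spectrum of zero Hausdorff
dimension at every nonzero coupling, even after any fixed number of zeros is
inserted between its entries. Gaps are opened with the polar decomposition,
and the spectrum is covered by cutting a Bloch wave in the middle of a repeated
word. The same argument proves their general results on discrete and continuum
word models.
\end{abstract}

\maketitle

\section{Introduction}

We study one-dimensional Schr\"odinger operators whose potentials are
\emph{limit-periodic}, meaning that they are uniform limits of periodic
functions; background can be found in \cite[Chapter~8]{DF}. The spectrum of
such an operator is typically very small. For discrete operators it is
generically a Cantor set of zero Hausdorff dimension, by work of Avila
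\cite{Avila} (see also \cite{DG}). Avila's construction has since been adapted
to continuum operators \cite{DFL}, CMV matrices \cite{FO}, Jacobi matrices
\cite{DFW}, and Dirac operators \cite{EFGL}.

Fillman, Gradner, and Hendricks \cite{FGH} extended the theory to \emph{word
models}, in which the potential is assembled from a prescribed set of blocks.
Their proof has three stages. First, a gap is opened at a given energy by a
case analysis, which rests on a result of \cite{EFGL} about semigroups
generated by noncommuting elliptic matrices. Second, following
\cite{Avila,DFL}, thin periodic spectra are obtained from a formula for the
derivative of the integrated density of states, by estimating the matrices that
conjugate monodromies to rotations. Third, an induction over scales produces
limit-periodic examples. Later work keeps these tools. Fillman and Lim
\cite{FL} use the same semigroup result to treat many more sets of blocks, and
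Luna \cite{Luna} applies the second stage and adapts the third to study
multidimensional operators.

Here we replace each of the first two stages by a short lemma of linear algebra
and dispense with the third. The main observation is that, if a word occurs
twice in a row in a periodic potential and its transfer matrix has large trace,
then every Bloch wave is small where the two copies meet. Cutting the wave
there leaves an approximate eigenvector of a finite matrix that does not depend
on the energy. This covers the spectrum by few short intervals, which is just
what the Baire category theorem needs.

To state the main result, let $\LP(\Z,\R)$ be the Banach space of real
limit-periodic sequences. A bounded potential $W:\Z\to\R$ defines the operator
\[
[H_W\psi](n)=\psi(n+1)+\psi(n-1)+W(n)\psi(n)
\]
on $\ell^2(\Z)$. For $k\in\N$, the \emph{sieve} $V^{[k]}$ of a sequence $V$ is
given by $V^{[k]}(kn)=V(n)$ and $V^{[k]}=0$ off $k\Z$. A property is
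\emph{generic} if it holds on a dense $G_\delta$ set.

\begin{theorem}[{\cite[Theorem~1.1]{FGH}}]\label{t:sieve}
A generic $V\in\LP(\Z,\R)$ has the following property: for every $k\in\N$ and
every real $\lambda\neq0$, the spectrum of $H_{\lambda V^{[k]}}$ is a Cantor
set of Hausdorff dimension zero.
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item[(a)] The only input from periodic spectral theory is the description
\eqref{e:floquet} of the spectrum by the trace of the monodromy. We do not use
the density of states, Lyapunov exponents, the band structure, or any lemma
from \cite{EFGL,FGH}.

\item[(b)] The theorems and the framework are those of \cite{FGH}, and so are
the computations for the examples. The device of concatenating high powers of
finitely many words, one of which has a gap at each energy, comes from
\cite{Avila,DFL}. Our contribution is the shorter route through
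Lemmas~\ref{l:rotate} and~\ref{l:cut}.

\item[(c)] These lemmas are built from familiar ideas. Lemma~\ref{l:rotate}
approximates a rotation by positive powers of an elliptic matrix, as in
\cite[Lemma~3.2]{EFGL}; testing a matrix against all rotations is also the
theme of \cite{AB}. The Cayley--Hamilton step in Lemma~\ref{l:cut} is the one
used in Gordon-type arguments \cite{Gordon} to exclude eigenvalues. The
principle that bands are narrow when eigenfunctions are insensitive to boundary
conditions goes back to Edwards and Thouless \cite{ET}; see \cite{Haeming} for
rigorous results on periodic approximants.
\end{enumerate}
\end{remark}

The same proof applies when each entry of $V$ is repeated, that is, to
$V^{\circledast k}(n)=V(\lfloor n/k\rfloor)$.

\begin{theorem}[{\cite[Theorem~1.3]{FGH}}]\label{t:repeat}
Theorem~\ref{t:sieve} remains true with $V^{\circledast k}$ in place of
$V^{[k]}$.
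\end{theorem}

Section~\ref{s:results} states the general results and deduces these two
theorems from them. Section~\ref{s:families} opens gaps, and
Section~\ref{s:thin} turns gaps into thin spectra. Continuum operators appear
only in Sections~\ref{ss:contstatements} and~\ref{ss:contproofs}, which are not
needed for the theorems above.

\section{Statements of the General Results}\label{s:results}

\subsection{Setting: Words and Sequences}

Let $(Y,d)$ be a nonempty complete metric space, and let $Y^\star$ be the set
of nonempty finite words over $Y$. We write $|\bm x|$ for the length of a word,
$\bm x\bm y$ for a concatenation, $\bm x^n$ for $n$ consecutive copies of
$\bm x$, and $\bm x^\Z$ for the periodic sequence that reads $\bm x$ on
$1,\dots,|\bm x|$. Bounded sequences carry the uniform metric, and words are
compared by $d(\bm x,\bm y)=d(\bm x^\Z,\bm y^\Z)$. The closure of the set of
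periodic sequences is a complete metric space, denoted by $\LP(\Z,Y)$.

Note that if finitely many words are within $\eps$ of $\bm x$ and their lengths
are multiples of $|\bm x|$, then every concatenation of them is again within
$\eps$ of $\bm x$.

\subsection{Families of Matrices}

A matrix in $\SL(2,\R)$ is \emph{hyperbolic} if its trace has modulus greater
than $2$. Positive powers of a hyperbolic matrix are hyperbolic. We extend a
continuous map $A:Y\times\R\to\SL(2,\R)$ to words by
\[
A(x_1\cdots x_p,E)=A(x_p,E)\cdots A(x_1,E).
\]

\begin{definition}
Let $S\subseteq\R$ be countable. The map $A$ is \emph{gap-rich with exceptional
set $S$} if, given $E\notin S$, $\bm x\in Y^\star$, and $\eps>0$, one can find
$\bm c\in Y^\star$ with $d(\bm x,\bm c)<\eps$ and $A(\bm c,E)$ hyperbolic.
\end{definition}

In \cite{FGH} the set $S$ is required to be discrete, which is a special case.
The next statement contains the criterion \cite[Theorem~2.3]{FGH}.

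\begin{theorem}\label{t:criterion}
Let $Y$ be a closed affine subspace of a real Banach space, let $S\subseteq\R$
be countable, and suppose that each $A(\cdot,E)$ is real-analytic along every
line in $Y$. If for every $E\notin S$ there is $y\in Y$ with $A(y,E)$
hyperbolic, then $A$ is gap-rich with exceptional set $S$.
\end{theorem}

\subsection{Discrete Operators}

For $v,E\in\R$, put
\[
T(v,E)=\begin{bmatrix}E-v&-1\\1&0\end{bmatrix}.
\]
Extend $T$ to words $w$ over $\R$ as above, and let $D(w,E)=\tr T(w,E)$. A
sequence $\psi$ solves the difference equation $H_W\psi=E\psi$ exactly when the
vectors $\Psi(n)=(\psi(n+1),\psi(n))^\top$ obey $\Psi(n)=T(W(n),E)\Psi(n-1)$
for all $n$. By Floquet theory \cite[Chapter~7]{Teschl}, the periodic potential
$W=w^\Z$ satisfies
\begin{equation}\label{e:floquet}
\spec H_W=\{E\in\R:|D(w,E)|\le2\}.
\end{equation}

Now let $Y\subseteq\R^k$ be closed and nonempty, with the maximum norm. Writing
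out each letter as $k$ real numbers turns a word over $Y$ into a word over
$\R$, and a sequence $\bm y\in\LP(\Z,Y)$ into a potential, whose operator we
call $H_{\bm y}$. For a word $\bm x$ we abbreviate $H_{\bm x^\Z}$ to
$H_{\bm x}$. The set $Y$ is called \emph{gap-rich} if $T$ is gap-rich on
$Y\times\R$. The following two statements contain
\cite[Theorems~2.8, 2.9, 2.11, and~2.12]{FGH}.

\begin{theorem}\label{t:thin}
Let $Y\subseteq\R^k$ be closed and nonempty, and let
$Z\subseteq\R\setminus\{0\}$ be $\sigma$-compact. Suppose that the sets
$\lambda Y$, $\lambda\in Z$, are gap-rich with a common exceptional set $S$.
Then a generic $\bm y\in\LP(\Z,Y)$ is such that $\spec H_{\lambda\bm y}$ is a
Cantor set of Hausdorff dimension zero for every $\lambda\in Z$.
\end{theorem}

\begin{theorem}\label{t:examples}
Let $n\in\N$, and let $b$ be a possibly empty word over $\R$. Then the sets
$\{xb:x\in\R^n\}$ and $\{v^n:v\in\R\}$ of words over $\R$ are gap-rich.
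\end{theorem}

\begin{proof}[Proof of Theorems~\ref{t:sieve} and~\ref{t:repeat}]
Fix $k$, and let $Y\subseteq\R^k$ be the line of words $v0^{k-1}$, respectively
$v^k$, with $v\in\R$. It is gap-rich by Theorem~\ref{t:examples}, and
$\lambda Y=Y$ for $\lambda\ne0$. Replacing each entry of $V$ by the
corresponding word is an isometry of $\LP(\Z,\R)$ onto $\LP(\Z,Y)$, and the
resulting potential is a translate of $V^{[k]}$, respectively
$V^{\circledast k}$. Apply Theorem~\ref{t:thin} with $Z=\R\setminus\{0\}$ and
intersect over $k$.
\end{proof}

\subsection{Continuum Operators}\label{ss:contstatements}

For real $\varphi\in L^2([0,a))$, let $T(\varphi,E)\in\SL(2,\R)$ be the matrix
taking $(\psi(0),\psi'(0))^\top$ to $(\psi(a),\psi'(a))^\top$ for solutions of
$-\psi''+\varphi\psi=E\psi$. Given a nonempty closed set $Y\subseteq L^2([0,a))$
of real functions, we define $D$ and gap-richness as before. Placing the
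letters of $\bm y\in\LP(\Z,Y)$ on consecutive \emph{cells} $[(j-1)a,ja)$ gives
a potential $W$, and we write $L_{\bm y}=L_W=-d^2/dx^2+W$ for the operator in
$L^2(\R)$. Formula \eqref{e:floquet} holds for $L_W$ as well
\cite[Chapter~11]{Lukic}. In this setting a Cantor set is a nonempty closed
set, possibly unbounded, with empty interior and no isolated points. The next
two statements contain \cite[Theorems~2.15--2.18]{FGH}.

\begin{theorem}\label{t:thincont}
Theorem~\ref{t:thin} holds for nonempty closed $Y\subseteq L^2([0,a))$, with
$L_{\lambda\bm y}$ in place of $H_{\lambda\bm y}$.
\end{theorem}

\begin{theorem}\label{t:examplescont}
Fix $a,b>0$, $n\in\N$, and a real $\eta\in L^2([0,b))$. As $\varphi$ ranges
over the real functions in $L^2([0,a))$, the concatenations of $\varphi$ with
$\eta$ form a gap-rich subset of $L^2([0,a+b))$, and the concatenations of $n$
copies of $\varphi$ form a gap-rich subset of $L^2([0,na))$.
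\end{theorem}

\section{Analytic One-Parameter Families}\label{s:families}

Theorem~\ref{t:criterion} reduces to a fact about curves in $\SL(2,\R)$.

\begin{lemma}\label{l:rotate}
Let $B:\R\to\SL(2,\R)$ be real-analytic, with $B(1)$ hyperbolic. Every nonempty
open interval $I$ contains points $s,t$ such that $B(s)^nB(t)$ is hyperbolic
for some integer $n\ge0$.
\end{lemma}

\begin{proof}
We may assume $|\tr B|\le2$ on $I$, since otherwise $n=0$ works. By
analyticity, $\tr B$ is then nonconstant on $I$. So for some $s\in I$ we have
$\tr B(s)=2\cos\theta$ with $\theta/\pi$ irrational. After conjugating the
whole family by a fixed real matrix, $B(s)$ is the rotation by $\theta$, and
its positive powers are dense in $\SO(2)$.

Since $B(1)^\top B(1)\ne\Id$, analyticity gives $t\in I$ with
$B(t)^\top B(t)\ne\Id$. In the polar decomposition $B(t)=RP$, we have
$R\in\SO(2)$, while $P\neq\Id$ is positive definite with determinant one. Thus
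$\tr P>2$. Choose $n$ with $B(s)^n$ so close to $R^{-1}$ that
$\tr(B(s)^nRP)>2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
Fix $E\notin S$, $\bm x=x_1\cdots x_p$, and $\eps>0$, and take $y\in Y$ with
$A(y,E)$ hyperbolic. Let $\bm x(t)$ be the word with letters $(1-t)x_i+ty$.
Then $B(t)=A(\bm x(t),E)$ is analytic, and $B(1)=A(y,E)^p$ is hyperbolic. Apply
Lemma~\ref{l:rotate} on an interval around $0$ where $d(\bm x,\bm x(t))<\eps$,
and put $\bm c=\bm x(t)\bm x(s)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:examples}]
Both sets are affine subspaces, and $T$ is a polynomial in the entries of a
word. By Theorem~\ref{t:criterion}, it suffices to find one hyperbolic letter
at each nonexceptional energy. For the first set, let $M=T(0^{n-1}b,E)$, with
$M=\Id$ if this word is empty. Then
\[
D(v0^{n-1}b,E)=M_{11}(E-v)+M_{12}-M_{21}.
\]
The entry $M_{11}$ is a monic polynomial in $E$, and away from its finitely
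many zeros any large $v$ works. For the second set, $T(v^n,E)=T(v,E)^n$ is
hyperbolic whenever $|E-v|>2$.
\end{proof}

\section{Thin Spectra}\label{s:thin}

\subsection{Periodic discrete operators}

The following lemma replaces all estimates on the density of states.

\begin{lemma}\label{l:cut}
Let $W:\Z\to\R$ have period $q\ge2$, and suppose that the word $ww$ occurs in
$W$. There is a set $F\subseteq\R$ of at most $q$ points such that
\[
|D(w,E)|\,\dist(E,F)\le2\qquad\text{for all }E\in\spec H_W.
\]
\end{lemma}

\begin{proof}
Let $r=|w|$, and translate $W$ so that $ww$ occupies the sites $-r+1,\dots,r$.
Let $J$ be the symmetric $q\times q$ matrix obtained by restricting $H_W$ to
$\{1,\dots,q\}$, and let $F=\spec J$.

Fix $E\in\spec H_W$. By \eqref{e:floquet}, the transfer matrix over a period
has an eigenvalue $e^{i\theta}$ of modulus one. Hence $H_W\psi=E\psi$ has a
solution with
\[
\psi(n+q)=e^{i\theta}\psi(n),\qquad \sum_{n=1}^q|\psi(n)|^2=1.
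\]
In particular, $\|\Psi(n)\|\le1$ for all $n$. The matrix $M=T(w,E)$ satisfies
$\Psi(\pm r)=M^{\pm1}\Psi(0)$, and $M+M^{-1}=(\tr M)\Id$ by the
Cayley--Hamilton theorem. Therefore
\begin{equation}\label{e:gordon}
D(w,E)\Psi(0)=\Psi(r)+\Psi(-r),
\end{equation}
and so $|D(w,E)|\,\|\Psi(0)\|\le2$. On the other hand, the unit vector
$\phi=(\psi(1),\dots,\psi(q))$ satisfies
$(J-E)\phi=-\psi(0)\delta_1-\psi(q+1)\delta_q$. Since $|\psi(q+1)|=|\psi(1)|$,
we get
\[
\dist(E,F)\le\|(J-E)\phi\|=\|\Psi(0)\|.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:cover}
Under the hypotheses of Theorem~\ref{t:thin}, let $\bm x\in Y^\star$ and
$\eps>0$, and let $K\subseteq\R\setminus S$ and $Z'\subseteq Z$ be compact.
There are $C>0$, $\gamma>1$, and words $\bm y_u\in Y^\star$, $u\in\N$, with
$d(\bm x,\bm y_u)<\eps$, such that for each $\lambda\in Z'$ the set
$K\cap\spec H_{\lambda\bm y_u}$ is covered by at most $Cu$ open intervals of
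length $C\gamma^{-u}$.
\end{proposition}

\begin{proof}
For each $(E,\lambda)\in K\times Z'$, gap-richness of $\lambda Y$ provides
$\bm c\in Y^\star$ with $d(\bm x,\bm c)<\eps$ and $|D(\lambda\bm c,E)|>2$.
Passing to a power of $\bm c$, we may assume that $|\bm x|$ divides $|\bm c|$.
By continuity and compactness, there are finitely many such words
$\bm c_1,\dots,\bm c_m$ and a number $\gamma>1$ with
\begin{equation}\label{e:finite}
\max_j|D(\lambda\bm c_j,E)|\ge2\gamma\qquad\text{on }K\times Z'.
\end{equation}
Set
\[
\bm y_u=\bm c_1^{2u}\bm c_2^{2u}\cdots\bm c_m^{2u}.
\]
This word is within $\eps$ of $\bm x$, and its potential has period
$q=2uk\sum_j|\bm c_j|$.

Fix $\lambda\in Z'$. Lemma~\ref{l:cut}, applied to the potential of
$\lambda\bm y_u$ with $w=\lambda\bm c_j^u$, gives sets $F_1,\dots,F_m$ of at
most $q$ points each. Let $E\in K\cap\spec H_{\lambda\bm y_u}$. By
\eqref{e:finite}, some $T(\lambda\bm c_j,E)$ has real eigenvalues
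$\rho^{\pm1}$ with $|\rho|\ge\gamma$. Then
$|D(\lambda\bm c_j^u,E)|=|\rho|^u+|\rho|^{-u}\ge\gamma^u$, and hence
$\dist(E,F_j)\le2\gamma^{-u}$. So $K\cap\spec H_{\lambda\bm y_u}$ lies within
$2\gamma^{-u}$ of a set of at most $mq$ points.
\end{proof}

\begin{remark}
Given a large $N$, take the largest $u$ with $|\bm y_u|\le N|\bm x|$, and
append copies of $\bm x$ to $\bm y_u$ to reach length $N|\bm x|$. The same
proof bounds the Lebesgue measure of the spectrum in $K$ by $e^{-cN}$ for some
$c>0$. This recovers \cite[Theorems~4.1 and~4.2]{FGH}.
\end{remark}

\subsection{Limit-periodic discrete operators}

\begin{proof}[Proof of Theorem~\ref{t:thin}]
Write $Z$ as an increasing union of compact sets $Z_n$. For
$\Sigma\subseteq\R$, let $h_n(\Sigma)$ be the infimum of $\sum_i|I_i|^{1/n}$
over countable covers of $\Sigma\cap[-n,n]$ by open intervals $I_i$. Define
\[
U_n=\{\bm y\in\LP(\Z,Y):h_n(\spec H_{\lambda\bm y})<1/n
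\text{ for all }\lambda\in Z_n\}.
\]

\emph{The set $U_n$ is open.} Suppose that a cover with union $G$ shows
$h_n(\spec H_{\lambda\bm y})<1/n$. Then $H_{\lambda\bm y}-E$ is invertible for
all $E$ in the compact set $[-n,n]\setminus G$, and this persists under small
changes of $(\lambda,\bm y)$. Thus the inequality holds on an open set of pairs
$(\lambda,\bm y)$. Since $Z_n$ is compact, $U_n$ is open.

\emph{The set $U_n$ is dense.} Let $\bm x\in Y^\star$ and $\eps>0$. Cover the
countable set $S$ by open intervals with $\sum_i|I_i|^{1/n}<1/(2n)$. Apply
Proposition~\ref{p:cover} with $K=[-n,n]\setminus\bigcup_iI_i$ and $Z'=Z_n$.
For large $u$ and all $\lambda\in Z_n$,
\[
h_n(\spec H_{\lambda\bm y_u})\le\frac1{2n}+Cu\,(C\gamma^{-u})^{1/n}<\frac1n.
\]
So $U_n$ contains a point within $\eps$ of $\bm x^\Z$.

By the Baire category theorem, $\bigcap_nU_n$ is a dense $G_\delta$ set. Take
$\bm y$ in this set and $\lambda\in Z$, and let $W$ be the potential of
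$\lambda\bm y$. Given $\alpha>0$, for all large $n$ the set
$[-n,n]\cap\spec H_W$ is covered by intervals of length less than $1/n$ with
$\sum_i|I_i|^\alpha\le\sum_i|I_i|^{1/n}<1/n$. Hence $\spec H_W$ has Hausdorff
dimension zero, and in particular empty interior.

It remains to recall the standard reason why there are no isolated points
(compare \cite{Pastur}). An isolated point $E$ of $\spec H_W$ would be an
eigenvalue of multiplicity at most two, and so would lie outside the essential
spectrum. Let $\psi$ be a normalized eigenvector. Since $W$ is limit-periodic,
there are $p_i\to\infty$ with $W(\cdot+p_i)\to W$ uniformly. The unit vectors
$\psi_i=\psi(\cdot+p_i)$ tend weakly to zero, and $(H_W-E)\psi_i\to0$ in norm.
By Weyl's criterion $E$ lies in the essential spectrum, a contradiction.
\end{proof}

\subsection{Continuum operators}\label{ss:contproofs}

Only Lemma~\ref{l:cut} needs a new proof. Let $\|W\|_*$ be the supremum of the
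$L^2$ norms of $W$ over the cells. On each cell $Q$ and for each $\delta>0$, we
have the elementary bound
\begin{equation}\label{e:sobolev}
\sup_Q|f|^2\le\delta\|f'\|_{L^2(Q)}^2+(a^{-1}+\delta^{-1})\|f\|_{L^2(Q)}^2.
\end{equation}
Summing over cells gives $\|Wf\|_{L^2}\le C\|W\|_*\|f\|_{H^1}$. Thus $L_W$ is
self-adjoint on $H^2(\R)$ when $\|W\|_*<\infty$, and it depends continuously on
$W$ as a bounded map $H^2\to L^2$. Likewise, if $\|W\|_*\le R$ and $\Omega$ is
a union of consecutive cells, then
\begin{equation}\label{e:form}
\int_\Omega|W||f|^2\le\tfrac12\|f'\|_{L^2(\Omega)}^2+C\|f\|_{L^2(\Omega)}^2.
\end{equation}
Here and in the next lemma, $C$ denotes constants depending only on $a$ and
$R$.

\begin{lemma}\label{l:cutcont}
Let $W$ have period $\ell=qa$ with $q\in\N$, and let $\|W\|_*\le R$. Suppose
that $ww$ occurs on consecutive cells of $W$, where $w$ is a word over
$L^2([0,a))$. There is a set $F$ of at most $Cq$ points such that
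\[
|D(w,E)|\,\dist(E,F)\le C\sqrt q\qquad
\text{for all }E\in[-R,R]\cap\spec L_W.
\]
\end{lemma}

\begin{proof}
Translate so that $ww$ occupies $[-r,r)$, where $r=|w|a$. Let $J$ be the
Dirichlet restriction of $L_W$ to $(0,\ell)$, and let $F$ consist of the point
$R$ and the eigenvalues of $J$ below $R$. By \eqref{e:form} and the min-max
principle, the $j$th eigenvalue of $J$ is at least $\frac12(\pi j/\ell)^2-C$.
So $F$ has at most $Cq$ points.

Fix $E\in[-R,R]\cap\spec L_W$. Take a solution of $-\psi''+W\psi=E\psi$ with
$\psi(x+\ell)=e^{i\theta}\psi(x)$, $|\theta|\le\pi$, and $\|\psi\|=1$; all
norms below are those of $L^2(0,\ell)$. Integration by parts gives
$\|\psi'\|^2=\int_0^\ell(E-W)|\psi|^2$. Hence $\|\psi'\|\le C$ by
\eqref{e:form}, and $\sup|\psi|\le C$ by \eqref{e:sobolev}. Identity
\eqref{e:gordon} holds for $\Psi=(\psi,\psi')^\top$, and its first component
yields
\begin{equation}\label{e:small}
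|D(w,E)|\,|\psi(0)|\le C.
\end{equation}

The function $g(x)=\psi(0)e^{i\theta x/\ell}$ agrees with $\psi$ at $0$ and
$\ell$. So $\phi=\psi-g$ lies in the domain of $J$, and
$(J-E)\phi=-(\theta^2/\ell^2+W-E)g$. Since $\dist(E,F)$ is at most
$\dist(E,\spec J)$ and also at most $2R$, and $1\le\|\phi\|+\|g\|$, we obtain
\[
\dist(E,F)\le\|(J-E)\phi\|+2R\|g\|\le C\sqrt q\,|\psi(0)|.
\]
Together with \eqref{e:small}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:thincont}]
In the proof of Proposition~\ref{p:cover}, the letters of all the $\bm y_u$
come from one finite set. So we can choose $R$ with $K\subseteq[-R,R]$ and
$\|\lambda\bm y_u\|_*\le R$ for all $u$ and all $\lambda\in Z'$. Using
Lemma~\ref{l:cutcont} with $q=|\bm y_u|$, we get $O(u)$ intervals of length
$O(\sqrt u\,\gamma^{-u})$. After decreasing $\gamma>1$, this is the conclusion
of the proposition for $L_{\lambda\bm y_u}$.

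The proof of Theorem~\ref{t:thin} now applies with two changes of wording.
Invertibility refers to $L_W-E:H^2\to L^2$. In the last paragraph, the $p_i$
are multiples of $a$ with $\|W(\cdot+p_i)-W\|_*\to0$, so that
$\|(L_W-E)\psi_i\|_{L^2}\le C\|W(\cdot+p_i)-W\|_*\|\psi\|_{H^1}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:examplescont}]
Both sets are closed affine subspaces, and the Picard series shows that
$T(\cdot,E)$ is analytic along lines. By Theorem~\ref{t:criterion}, it suffices
to find a hyperbolic letter for each $E$. For the constant function
$\varphi=E+\kappa^2$ with $\kappa>0$,
\[
T(\varphi,E)=\begin{bmatrix}\cosh\kappa a&\kappa^{-1}\sinh\kappa a\\
\kappa\sinh\kappa a&\cosh\kappa a\end{bmatrix}.
\]
This matrix is hyperbolic, and so is its $n$th power, which settles the second
set. For the first, let $M=T(\eta,E)$. Then
\[
\tr(MT(\varphi,E))=(M_{11}+M_{22})\cosh\kappa a
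+(\kappa M_{12}+\kappa^{-1}M_{21})\sinh\kappa a.
\]
Either $M_{12}\ne0$, or $M_{11}M_{22}=1$ and hence $M_{11}+M_{22}\neq0$. In
both cases the trace is unbounded as $\kappa\to\infty$.
\end{proof}

\end{document}
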